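\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[unicode]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Rpos}{\RR^+}
\newcommand{\opL}{\mathcal{L}}
\newcommand{\Sz}{\mathcal{S}}
\newcommand{\FL}{\mathcal{F}L^1}
\newcommand{\Den}{\mathfrak{d}}
\newcommand{\Wthr}{\varsigma_{\mathrm{wave}}}
\newcommand{\defeq}{\mathrel{:=}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Wave equation on M\'etivier groups: a short proof]{A short proof of $L^p$-bounds \\ for the wave equation on M\'etivier groups}
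\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the wave equation for a homogeneous sub-Laplacian $\opL$ on a $d$-dimensional M\'etivier group. Martini and M\"uller proved that its solutions obey fixed-time $L^p$-bounds with any loss of more than $(d-1)|1/p-1/2|$ derivatives. We give a short proof of their theorem that uses no parametrix. An average over dilations reduces the problem to an estimate for the Schr\"odinger group of $\opL$, which follows from the exact formula for the evolution of a Gaussian. The argument also yields the spectrally localised bound at the endpoint. Moreover, the Schr\"odinger estimate is stable under direct products, so the recent extension of the theorem to products of M\'etivier and abelian groups follows in a few lines.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the results}

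Let $G$ be a stratified Lie group of step at most $2$. In exponential coordinates, $G$ is the space $\RR^{d_1}_x \times \RR^{d_2}_u$ with the product
\[
(x,u)(x',u') = (x+x',u+u'+[x,x']/2),
\]
where the bracket is a skew-symmetric bilinear map whose values span $\RR^{d_2}$. Its topological dimension is $d = d_1+d_2$. We choose the coordinates so that the given homogeneous sub-Laplacian on $G$ reads
\[
\opL = -\sum_{j=1}^{d_1} X_j^2, \qquad X_j = \partial_{x_j} + \tfrac12 [x,e_j] \cdot \nabla_u .
\]
Each $\mu \in \RR^{d_2}$ determines a skew-symmetric matrix $J_\mu$ through $J_\mu x \cdot x' = \mu \cdot [x,x']$. One calls $G$ a \emph{M\'etivier group} \cite{Met} if $d_2 \geq 1$ and $J_\mu$ is invertible for every $\mu \neq 0$.

The $L^p$-regularity of solutions of $\partial_t^2 U + \opL U = 0$ is governed by bounds of the form
\begin{equation}\label{eq:wave}
\sup_{t \in \RR} \| e^{it\sqrt{\opL}} \chi(|t|\sqrt{\opL}/\lambda) \|_{p \to p} \lesssim_{\chi,p,s} \lambda^s, \qquad \lambda \geq 1, \quad \chi \in C^\infty_c(\Rpos),
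\end{equation}
where $\Rpos = (0,\infty)$. As in \cite{MM1}, let $\Wthr(\opL)$ be the infimum of the $s \geq 0$ for which \eqref{eq:wave} holds with $p=1$.

On $\RR^d$ the critical exponent in \eqref{eq:wave} is $(d-1)|1/p-1/2|$, by work of Miyachi \cite{Mi} and Peral \cite{Pe}. Seeger, Sogge and Stein \cite{SSS} obtained the same exponent, locally in time, on compact Riemannian manifolds. No sub-Laplacian does better: Martini, M\"uller and Nicolussi Golo \cite[Theorem 1.1]{MMNG} showed in particular that
\begin{equation}\label{eq:lower}
\Wthr(\opL) \geq (d-1)/2 .
\end{equation}
Matching upper bounds are due to M\"uller and Stein \cite{MSt} for isotropic Heisenberg groups, and to M\"uller and Seeger \cite{MSe}, with the endpoint, for groups of Heisenberg type. Martini and M\"uller \cite{MM1} then treated all M\'etivier groups, up to the endpoint, by constructing a parametrix out of Fourier integral operators with complex phase. In \cite{MM2} they extended this to direct products of M\'etivier and abelian groups, by a multi-scale version of the construction which also streamlines the case of one factor.

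Some hypothesis on $G$ is needed. On the free $2$-step group with three generators one has $\Wthr(\opL) = d/2$ (see \cite{MM3} and also \cite{WYZ}), and on other $2$-step groups the threshold for spectral multipliers can exceed $d/2$ \cite{Y}. A further recent preprint on these questions, by Mao and Zhang \cite{MZ}, is known to us only through its mention in \cite{MM3}, and we make no comparison with it.

Our purpose is to give a short proof of the main theorem of \cite{MM1}. Below, $S^r(\RR)$ is the Fr\'echet space of the smooth functions $a$ with $|a^{(j)}(\zeta)| \lesssim_j (1+|\zeta|)^{r-j}$ for all $j \in \NN$.

\begin{thm}\label{thm:main}
Suppose that $G$ is a M\'etivier group. For $p \in [1,\infty]$, set $s_p \defeq (d-1)|1/p-1/2|$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item\label{en:loc} The bound \eqref{eq:wave} holds for every $s \geq s_p$. Hence $\Wthr(\opL) = (d-1)/2$.
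\item\label{en:symb} If $s > s_p$, then the $L^p$-operator norms of
\[
a(t\sqrt{\opL}) \, e^{it\sqrt{\opL}}, \qquad a(t\sqrt{\opL}) \cos(t\sqrt{\opL}), \qquad b(t\sqrt{\opL}) \frac{\sin(t\sqrt{\opL})}{t\sqrt{\opL}}
\]
stay bounded as $t$ ranges over $\RR$, and $a$ and $b$ range over bounded subsets of $S^{-s}(\RR)$ and $S^{1-s}(\RR)$ respectively.
\item\label{en:cauchy} If $s>s_p$, and $U$ solves $\partial_t^2 U + \opL U = 0$ with $U(0) = U_0$ and $\partial_t U(0) = U_1$, then
\[
\|U(t)\|_p \lesssim_{p,s} \|(1+t^2\opL)^{s/2} U_0\|_p + \|t(1+t^2\opL)^{(s-1)/2} U_1\|_p, \qquad t \in \RR.
\]
\end{enumerate}
\end{thm}

For $s>s_p$ this is \cite[Theorem 1.1]{MM1}. Our proof also recovers \cite[Theorem 1.1]{MM2}, in the following form.

\begin{cor}\label{cor:product}
Theorem \ref{thm:main} remains true if $G$ is a direct product of finitely many groups, each M\'etivier or abelian, and $\opL$ is the sum of sub-Laplacians on the factors.
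\end{cor}

\begin{rem}
The case $s=s_p$ of part \ref{en:loc} is not covered by \cite{MM1,MM2}; for groups of Heisenberg type it is in \cite{MSe}. We do not treat the endpoint in parts \ref{en:symb} and \ref{en:cauchy}. We also rely on exact dilation invariance and an exact solution formula, whereas the method of \cite{MM1} was designed with more general sub-Riemannian manifolds in view.
\end{rem}

Apart from textbook facts, the proof of the upper bounds quotes only Hulanicki's theorem (Section \ref{ss:calculus}). It needs no parametrix, no finite propagation speed, no weighted Plancherel estimate and no comparison of spectral and frequency cutoffs. One computation covers the three frequency regions that are treated separately in \cite{MM1}.

\subsection{Some heuristics}

For $\psi \in C^\infty_c(\Rpos)$, $\lambda \geq 1$ and $\tau \in \RR$, define
\begin{equation}\label{eq:M}
M^\psi_{\lambda,\tau} \defeq \int_0^\infty e^{-ik\tau} \, e^{-i\opL/(2k)} \, \psi(k/\lambda) \,dk .
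\end{equation}
By stationary phase, $M^\psi_{\lambda,t^2/2}$ is roughly $\lambda^{1/2} e^{-it\sqrt{\opL}}$ where $\sqrt{\opL} \simeq \lambda$ and $t \simeq 1$. The norm in \eqref{eq:wave} is the same for all $t>0$, so nothing is lost by integrating in $\tau$. We therefore aim at the estimate
\begin{equation}\label{eq:key}
\int_\RR \| M^\psi_{\lambda,\tau} f_\lambda \|_1 \,d\tau \lesssim_{\psi,f} \lambda^{d/2}, \qquad \lambda \geq 1,
\end{equation}
where $f_\lambda$ is an $L^1$-normalised bump at scale $1/\lambda$. One can read \eqref{eq:key} as the expected bound for the wave equation on $G \times \RR$, written in light-cone coordinates.

The gain is that $\tau$ now plays the same role as the central variable $u$. For fixed $x$, we need the $L^1$-norm of a Euclidean Fourier transform in the dual variables $(k,\mu)$. This norm ignores linear phases, so we never have to locate the wave front.

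Mehler's formula expresses the Schr\"odinger kernel through a phase that is $1$-homogeneous in $(k,\mu)$, but has poles at the caustics. The evolution of a Gaussian has the same homogeneity and no poles. Where $1+|\mu|/k \simeq T$, Gaussians of width $(\lambda T)^{-1/2}$ do not spread, and their phase can be linearised on each of about $(\lambda T)^{d_2/2}$ sectors. As their height is $\lambda^{d_1}$, this region should contribute
\[
\lambda^{d_1} (\lambda T)^{-d_1/2} (\lambda T)^{d_2/2} = \lambda^{d/2} \, T^{-(d_1-d_2)/2}
\]
to \eqref{eq:key}. On a M\'etivier group $d_2<d_1$, so the sum over dyadic $T$ converges.

\subsection{Sketch of the proof}

Section \ref{s:reduction} reduces \eqref{eq:wave} to \eqref{eq:key}. Section \ref{s:gauss} computes the evolution of a Gaussian, and Section \ref{s:L1} carries out the count above. Theorem \ref{thm:main} and Corollary \ref{cor:product} are deduced in Section \ref{s:proofs}.

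Most of the ingredients have earlier sources. Subordination of the wave propagator to the Schr\"odinger group is the starting point of \cite{MSe}, and the light-cone relation between the two equations is classical. An average of $L^1$-norms over dilations is used for spectral multipliers in \cite[Section 2.2]{Y}. The evolution of Gaussians under quadratic Hamiltonians is well known \cite{Fol,Hag}, as is their use as wave packets \cite{CF}. Linearising a homogeneous phase on sectors is the method of \cite{SSS}, and sectors of adapted width appear in \cite{MM1,MM2}.

From \cite{MM1} we take the dyadic parameter $T$, the use of $d_2<d_1$, and the observation that $\exp(J_\mu)$ can be differentiated in $\mu$ without diagonalising $J_\mu$. The idea of crossing the caustics with a phase that gives Gaussian decay in the first layer is also from \cite{MM1}, which builds on \cite{LSV}. What we add is the passage to the integrated estimate \eqref{eq:key}, and its proof by exact Gaussian solutions.

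\subsection{Notation}

The relation $A \lesssim B$ means $A \leq cB$ for a constant $c$, which may depend on the group and on any subscripts, and $A \simeq B$ means $A \lesssim B \lesssim A$. On $\CC^n$, the product $z \cdot w = \sum_j z_j w_j$ is bilinear, while $|z|$ is the Hermitian norm. The Fourier transform is $\widehat g(\xi) = \int g(x) e^{-ix\cdot\xi} \,dx$. A family in $C^\infty_c$ is \emph{bounded} if its members are supported in one compact set and their derivatives of each order are uniformly bounded.

\section{Preliminaries}

\subsection{Dyadic cutoffs}

Fix an even function $\beta_1 \in C^\infty_c(\RR)$ which equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\beta \defeq \beta_1 - \beta_1(2\,\cdot)$, and $\beta_T \defeq \beta(\cdot/T)$ for $T = 2,4,8,\dots$. Sums over $T$ will run over $\{1,2,4,\dots\}$. Then
\[
\sum_T \beta_T = 1 \ \text{ on } \RR, \qquad \sum_{j \in \ZZ} \beta(2^j \cdot) = 1 \ \text{ on } \RR \setminus \{0\},
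\]
and $1+|\zeta| \simeq T$ for $\zeta \in \supp \beta_T$.

\subsection{Functional calculus}\label{ss:calculus}

For a bounded Borel function $F$, let $K_F$ be the convolution kernel of $F(\sqrt{\opL})$, so that $F(\sqrt{\opL}) g = g * K_F$. If $K_F$ is integrable, then $\|F(\sqrt{\opL})\|_{p \to p} \leq \|K_F\|_1$ for all $p \in [1,\infty]$, with equality for $p=1$. The dilations
\[
g_\lambda(x,u) \defeq \lambda^{d_1+2d_2} g(\lambda x, \lambda^2 u), \qquad \lambda > 0,
\]
preserve $L^1$-norms and convolutions. By the homogeneity of $\opL$, we have $K_{F(\cdot/\lambda)} = (K_F)_\lambda$, and $\|F(\sqrt{\opL}/\lambda)\|_{p \to p}$ does not depend on $\lambda$.

Hulanicki's theorem \cite{Hul} states that the map sending $H$ to the convolution kernel of $H(\opL)$ is continuous from $\Sz(\RR)$ to $\Sz(G)$. We use it through the following standard consequence.

\begin{lem}\label{lem:calculus}
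If $F$ ranges over a bounded subset of $C^\infty_c(\RR)$, then $\|K_F\|_1 \lesssim 1$.
\end{lem}
\begin{proof}
Put $F_* \defeq F - F(0)\beta_1$ and $F_j(\zeta) \defeq 2^j F_*(2^{-j}\zeta) \beta(\zeta)$. For some $j_0 \in \ZZ$ independent of $F$,
\[
F = F(0) \beta_1 + \sum_{j \geq j_0} 2^{-j} F_j(2^j \cdot).
\]
Since $F_*(0)=0$, the $F_j$ form a bounded family in $C^\infty_c(\RR \setminus \{0\})$. So $\beta_1(|\cdot|^{1/2})$ and the $F_j(|\cdot|^{1/2})$ are bounded in $\Sz(\RR)$, and Hulanicki's theorem and dilation invariance give the claim.
\end{proof}

The Fourier transform in $u$ turns $\opL$ into the family of operators
\begin{equation}\label{eq:twisted}
\opL_\mu = -\Delta_x - i J_\mu x \cdot \nabla_x + \tfrac14 |J_\mu x|^2, \qquad \mu \in \RR^{d_2},
\end{equation}
which are essentially self-adjoint on $\Sz(\RR^{d_1})$. Accordingly, it turns $e^{-it\opL}$ into $e^{-it\opL_\mu}$.

\subsection{M\'etivier groups}

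The M\'etivier condition will enter in two ways. First, $\mu \mapsto J_\mu^{-1}$ is smooth away from $0$ and homogeneous of degree $-1$, so
\begin{equation}\label{eq:Jinv}
\| \partial_\mu^\alpha J_\mu^{-1} \| \lesssim_\alpha |\mu|^{-1} \qquad \text{for } |\mu| \geq 1 .
\end{equation}
Second, for $x \neq 0$ the map $\mu \mapsto J_\mu x$ embeds $\RR^{d_2}$ into the hyperplane $x^\perp$, so
\begin{equation}\label{eq:dim}
d_2 < d_1 .
\end{equation}
Both statements hold trivially if $G$ is abelian, that is, if $d_2 = 0$.

\section{Reduction to the Schr\"odinger group via scaling}\label{s:reduction}

This section makes no use of the M\'etivier condition.

\begin{prp}\label{prp:reduction}
Suppose that there is $f \in \Sz(G)$ with $\int_G f = 1$ such that \eqref{eq:key} holds for every $\psi \in C^\infty_c(\Rpos)$. Then, for all $\chi \in C^\infty_c(\Rpos)$ and $\lambda \geq 1$,
\begin{equation}\label{eq:L1wave}
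\| e^{\pm i\sqrt{\opL}} \chi(\sqrt{\opL}/\lambda) \|_{1 \to 1} \lesssim_\chi \lambda^{(d-1)/2}.
\end{equation}
\end{prp}
\begin{proof}
As $\opL$ commutes with complex conjugation, we may take the minus sign. For $t \in [1,2]$ let
\[
W_t \defeq e^{-it\sqrt{\opL}} \chi(t\sqrt{\opL}/\lambda), \qquad N(\lambda) \defeq \|W_t\|_{1 \to 1}.
\]
The number $N(\lambda)$ does not depend on $t$. By Lemma \ref{lem:calculus} it is finite, and bounded for bounded $\lambda$, so we may assume that $\lambda$ is large. Choose $\psi \in C^\infty_c(\Rpos)$ such that
\begin{equation}\label{eq:psi}
\psi(\sigma) = \psi(\sigma/t) = 1 \qquad \text{whenever } t \in [1,2] \text{ and } t\sigma \in \supp\chi .
\end{equation}

We first show that $W_t$ can be tested on a single function. The dilates $f_R$ form an approximate identity as $R \to \infty$, so we can fix $R \geq 1$ with $\|K_\psi - f_R * K_\psi\|_1 \leq 1/2$. By \eqref{eq:psi}, $W_t = W_t \, \psi(\sqrt{\opL}/\lambda)$. Hence the convolution kernel of $W_t$ is $W_t[(K_\psi)_\lambda]$, and $W_t f_{R\lambda} = W_t[(f_R * K_\psi)_\lambda]$. It follows that $N(\lambda) \leq \|W_t f_{R\lambda}\|_1 + N(\lambda)/2$, that is,
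\begin{equation}\label{eq:test}
N(\lambda) \leq 2 \|W_t f_{R\lambda}\|_1 .
\end{equation}

Next we factor $W_t$ through $M^\psi_{\lambda,t^2/2}$. Setting $k = \lambda r$ in \eqref{eq:M}, we see that the latter operator is the function
\[
\sigma \mapsto \lambda \int_0^\infty e^{-i\lambda(t^2 r + \sigma^2/r)/2} \, \psi(r) \,dr
\]
of $\sqrt{\opL}/\lambda$. For $\sigma>0$, the substitution $w = t\sqrt{r} - \sigma/\sqrt{r}$ is a diffeomorphism from $\Rpos$ onto $\RR$. It turns this function into $\lambda^{1/2} e^{-i\lambda t\sigma} g_{\lambda,t}(\sigma)$, where
\[
g_{\lambda,t}(\sigma) \defeq \lambda^{1/2} \int_\RR e^{-i\lambda w^2/2} H(w,\sigma,t) \,dw, \qquad H \defeq \psi(r) \frac{dr}{dw}.
\]
The amplitude $H$ is smooth and independent of $\lambda$, and its $w$-support is bounded, locally uniformly in $(\sigma,t)$. Apply stationary phase \cite[Section 7.7]{Ho} to $H$ and to each of its $\sigma$-derivatives. As $\lambda \to \infty$, this gives
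\[
g_{\lambda,t}(\sigma) \to \sqrt{2\pi} \, e^{-i\pi/4} H(0,\sigma,t) = \sqrt{2\pi} \, e^{-i\pi/4} \sigma^{1/2} t^{-3/2} \psi(\sigma/t)
\]
with all $\sigma$-derivatives, uniformly for $t \in [1,2]$ and $\sigma$ in compact subsets of $\Rpos$. By \eqref{eq:psi}, the functions $F_{\lambda,t} \defeq \chi(t\,\cdot)/g_{\lambda,t}$, with $\lambda$ large and $t \in [1,2]$, thus form a bounded family in $C^\infty_c(\Rpos)$. By construction,
\[
W_t = \lambda^{-1/2} F_{\lambda,t}(\sqrt{\opL}/\lambda) \, M^\psi_{\lambda,t^2/2}.
\]

Lemma \ref{lem:calculus} and \eqref{eq:test} now yield
\[
N(\lambda) \lesssim \lambda^{-1/2} \| M^\psi_{\lambda,\tau} f_{R\lambda} \|_1 = \lambda^{-1/2} \| M^{\psi(R\,\cdot)}_{R\lambda,\tau} f_{R\lambda} \|_1 \qquad\text{for all } \tau \in [1/2,2].
\]
Integrating in $\tau$ and applying \eqref{eq:key}, we obtain $N(\lambda) \lesssim \lambda^{(d-1)/2}$.
\end{proof}

\section{Gaussian solutions of the Schr\"odinger equation}\label{s:gauss}

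\subsection{An exact formula}

Given $\nu \in \RR^{d_2}$ and $T \geq 1$, put $A \defeq J_\nu/2$ and
\[
C(t) \defeq \cosh(tA), \qquad S(t) \defeq \int_0^t C(t') \,dt', \qquad Z(t) \defeq C(t) + iTS(t).
\]
The matrices $C$ and $S$ are real and symmetric, being power series in $A^2$, and they commute with each other and with $A$. With a dot for $\partial_t$, we have $AS = \sinh(tA)$ and
\begin{equation}\label{eq:identities}
\dot Z = A^2 S + iTC, \qquad \ddot Z = A^2 Z, \qquad CZ - S\dot Z = C^2 - A^2S^2 = I .
\end{equation}
Since $A$ is skew-symmetric, it follows that
\begin{equation}\label{eq:Zinv}
|w|^2 = |Cw|^2 + |ASw|^2, \qquad |Zw|^2 = |Cw|^2 + T^2 |Sw|^2 \qquad (w \in \CC^{d_1}).
\end{equation}
In particular $Z$ is always invertible. We let $(\det Z)^{-1/2}$ denote the branch that is smooth in $(t,\nu)$ and equals $1$ at $t=0$.

Evaluating all matrices at $t=1$, we define $\Den(\nu) \defeq (\det Z)^{-1/2}$, $P(\nu) \defeq e^A \, TS$ and
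\[
\Phi(y,\xi,\nu) \defeq \tfrac12 Z^{-1} (\dot Z/T) y \cdot y + Z^{-1} e^{-A} y \cdot \xi - \tfrac12 Z^{-1} (TS) \xi \cdot \xi \qquad (y,\xi \in \RR^{d_1}).
\]
The dependence of these objects on $T$ is not displayed.

\begin{lem}\label{lem:gauss}
Let $k>0$, $\xi \in \RR^{d_1}$ and $g(x) \defeq e^{ik x\cdot\xi - kT|x|^2/2}$. Then
\begin{equation}\label{eq:evolution}
e^{-i\opL_{k\nu}/(2k)} g(x) = \Den(\nu) \, e^{i(k/T) \Phi(Tx,\xi,\nu)}.
\end{equation}
Moreover
\begin{equation}\label{eq:ImPhi}
\Im \Phi(y,\xi,\nu) = \tfrac12 \, |Z(1)^{-1}(y - P(\nu)\xi)|^2 .
\end{equation}
\end{lem}
\begin{proof}
Set
\[
\phi(t,x) \defeq \tfrac12 Z^{-1}\dot Z x \cdot x + Z^{-1} x \cdot \xi - \tfrac12 Z^{-1} S \xi\cdot\xi, \qquad V \defeq (\det Z)^{-1/2} e^{ik\phi},
\]
so that $V(0,\cdot) = g$ and $\Phi(y,\xi,\nu) = T \phi(1,e^{-A}y/T)$. We have $Z^{-1} = (Z\overline{Z})^{-1} \overline{Z}$, where $Z\overline{Z}$ is real. Also $\Im \overline{Z} = -TS$, and $\Im(\overline{Z}\dot Z) = TI$ by \eqref{eq:identities}. Hence
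\[
\Im\phi = \tfrac{T}{2} (Z\overline{Z})^{-1} (x-S\xi) \cdot (x-S\xi) = \tfrac{T}{2} |Z^{-1}(x-S\xi)|^2 .
\]
As $e^{A}$ is orthogonal, this gives \eqref{eq:ImPhi}. It also shows that $t \mapsto V(t,\cdot)$ is a smooth curve in $\Sz(\RR^{d_1})$.

By \eqref{eq:identities},
\[
\partial_t(Z^{-1}\dot Z) = A^2 - Z^{-2}\dot Z^2, \qquad \partial_t(Z^{-1}) = -Z^{-2}\dot Z, \qquad \partial_t(Z^{-1}S) = Z^{-2}.
\]
Since $\nabla_x\phi = Z^{-1}(\dot Z x + \xi)$, we get
\[
2\partial_t\phi + \nabla_x\phi\cdot\nabla_x\phi + |Ax|^2 = 0, \qquad \Delta_x \phi = \tr(Z^{-1}\dot Z) = \frac{\partial_t \det Z}{\det Z}.
\]
These two identities give $2ik\,\partial_t V = -\Delta_x V + k^2|Ax|^2 V$. Therefore $U(t,x) \defeq V(t,e^{-tA}x)$ satisfies
\[
2ik\,\partial_t U = -\Delta_x U - 2ik\,Ax\cdot\nabla_x U + k^2|Ax|^2 U = \opL_{k\nu} U
\]
by \eqref{eq:twisted}. Thus $U(t,\cdot) = e^{-it\opL_{k\nu}/(2k)} g$, and \eqref{eq:evolution} is the case $t=1$.
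\end{proof}

\subsection{Uniform bounds}

From here on all matrices are evaluated at $t=1$.

\begin{lem}\label{lem:bounds}
Assume that $G$ is M\'etivier or abelian, and let $\kappa \geq 1$. On the set where $T/\kappa \leq 1+|\nu| \leq \kappa T$, the $\nu$-derivatives of each order $\geq 0$ of $Z$, $Z^{-1}$, $P$ and $\Den$ are bounded uniformly in $T$, and
\begin{equation}\label{eq:Phibounds}
|\partial_\nu^\alpha \Phi(y,\xi,\nu)| \lesssim_{\kappa,\alpha} (|y|+|\xi|)^2 \qquad\text{for all } \alpha \in \NN^{d_2}.
\end{equation}
\end{lem}
\begin{proof}
Call a function of $(\nu,T)$ \emph{tame} if its $\nu$-derivatives of each order $\geq 0$ are bounded on this set, uniformly in $T$. Sums and products of tame functions are tame. The matrices $e^{tA}$ are orthogonal and the $\partial_{\nu_j}A$ are constant. So, by induction from Duhamel's formula
\[
\partial_{\nu_j} e^{tA} = \int_0^t e^{(t-t')A} \, (\partial_{\nu_j}A) \, e^{t'A} \,dt',
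\]
$e^{tA}$ is tame uniformly in $|t| \leq 1$. Hence $C$, $S$ and $\sinh A$ are tame, and so is $\dot Z/T = (A/T)\sinh A + iC$.

Consider $TS$. Where $|\nu| \leq 1$ we have $T \leq 2\kappa$. Where $|\nu| \geq 1$ we have $T \leq 2\kappa|\nu|$, and \eqref{eq:Jinv} applies to $TS = TA^{-1}\sinh A$. So $TS$ is tame, and with it $Z$ and $P$.

Finally, $\|A\| \lesssim_\kappa T$, so \eqref{eq:Zinv} gives $\|Z^{-1}\| \lesssim_\kappa 1$, whence $|\det Z| \simeq_\kappa 1$. Therefore $Z^{-1}$ and $\Den$ are tame. So are the coefficients of the quadratic form $\Phi(\cdot,\cdot,\nu)$, which proves \eqref{eq:Phibounds}.
\end{proof}

\section{\texorpdfstring{$L^1$}{L1}-estimates for the Schr\"odinger group}\label{s:L1}

For an integrable function $m$ on $\RR_k \times \RR^{d_2}_\mu$, write
\[
\|m\|_{\FL} \defeq \iint \left| \iint e^{i(u\cdot\mu - \tau k)} \, m(k,\mu) \,dk\,d\mu \right| d\tau\,du .
\]

\begin{lem}\label{lem:sector}
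Let $E \subseteq \Rpos \times \RR^{d_2}$ be compact, and let $q$ be smooth and supported in $E$. Let $\lambda,\rho>0$ and $\nu_0 \in \RR^{d_2}$, and let $\ell$ be a real affine function on $\RR^{d_2}$. Then the function
\[
m(k,\mu) = e^{ik\,\ell(\mu/k)} \, q\left(\frac{k}{\lambda}, \frac{\mu/k-\nu_0}{\rho}\right),
\]
extended by zero to $k \leq 0$, satisfies $\|m\|_{\FL} \lesssim_E \|q\|_{C^{d_2+2}}$.
\end{lem}
\begin{proof}
The phase $k\,\ell(\mu/k)$ is a real linear form in $(k,\mu)$. It only translates the Fourier transform, so we may drop it. The norm is also invariant under the linear change of variables $r = k/\lambda$, $w = (\mu - k\nu_0)/(\lambda\rho)$. We are left with the function $q(r,w/r)$, which is supported in a fixed compact subset of $\Rpos \times \RR^{d_2}$. Integration by parts bounds its Fourier transform by a constant times $\|q\|_{C^{d_2+2}} (1+|\tau|+|u|)^{-d_2-2}$, which is integrable.
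\end{proof}

\begin{prp}\label{prp:key}
Assume that $G$ is M\'etivier or abelian. Let $f(x,u) = f^1(x) f^2(u)$, where $f^1 \in C^\infty_c(\RR^{d_1})$ and $\widehat{f^2} \in C^\infty_c(\RR^{d_2})$. Then \eqref{eq:key} holds for every $\psi \in C^\infty_c(\Rpos)$.
\end{prp}
\begin{proof}
Constants may depend on $\psi$ and $f$. In the abelian case the variables in $\RR^{d_2} = \{0\}$ are to be ignored, and the sums below have one term. By Fourier inversion in $u$, the left-hand side of \eqref{eq:key} equals $(2\pi)^{-d_2} \int_{\RR^{d_1}} \|m_x\|_{\FL} \,dx$, where
\[
m_x(k,\mu) \defeq \lambda^{d_1} \, \psi(k/\lambda) \, \widehat{f^2}(\mu/\lambda^2) \; e^{-i\opL_\mu/(2k)} [f^1(\lambda\,\cdot)](x).
\]
Throughout we write $k = \lambda r$ and $\mu = k\nu$, with $r \in \supp\psi$.

\smallskip
\emph{Step 1: decomposition.}
Fix a smooth function $\eta$ supported in $[-1,1]^{d_2}$ whose translates by $\ZZ^{d_2}$ sum to $1$. For each $T \in \{1,2,4,\dots\}$ put $\rho \defeq (T/\lambda)^{1/2}$. We split $m_x$ by means of the partition of unity
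\[
1 = \sum_T \sum_{\nu_0 \in \rho\ZZ^{d_2}} \beta_T(|\nu|) \, \eta(v), \qquad\text{where } \nu = \nu_0 + \rho v,
\]
and discard the pairs $(T,\nu_0)$ whose term vanishes identically. The factor $\widehat{f^2}(r\nu/\lambda)$ forces $|\nu| \lesssim \lambda$. So the remaining pairs satisfy $T \lesssim \lambda$, and therefore
\begin{equation}\label{eq:cube}
\rho \lesssim 1, \qquad 1+|\nu_0+\rho v| \simeq T \quad\text{for all } v \in [-1,1]^{d_2}.
\end{equation}
Thus Lemma \ref{lem:bounds} applies on the whole cube $\nu_0 + \rho[-1,1]^{d_2}$. Moreover $T/\rho = (\lambda T)^{1/2} \geq 1$, so for each $T$ there remain $\lesssim (\lambda T)^{d_2/2}$ points $\nu_0$.

In the terms with index $T$, we expand the initial datum into the Gaussians of Lemma \ref{lem:gauss}. Fourier inversion for $w \mapsto f^1(w) e^{r\rho^2|w|^2/2}$, at $w = \lambda x$, gives
\begin{gather*}
f^1(\lambda x) = \int_{\RR^{d_1}} e^{ikx\cdot\xi - kT|x|^2/2} \, \gamma(r,\xi) \,d\xi, \\
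\gamma(r,\xi) \defeq \Bigl(\frac{r}{2\pi}\Bigr)^{d_1} \int_{\RR^{d_1}} f^1(w) \, e^{r\rho^2|w|^2/2} \, e^{-irw\cdot\xi} \,dw .
\end{gather*}
Since $f^1 \in C^\infty_c$, $r \simeq 1$ and $\rho \lesssim 1$, we have $|\partial_r^j \gamma(r,\xi)| \lesssim_{j,N} (1+|\xi|)^{-N}$ for all $j,N \in \NN$. In particular the $\xi$-integral converges in $L^2(\RR^{d_1})$, and we may apply \eqref{eq:evolution} under the integral sign. As $k/T = r\rho^{-2}$, the result is
\begin{equation}\label{eq:decomposition}
m_x = \lambda^{d_1} \sum_{T} \sum_{\nu_0} \int_{\RR^{d_1}} m^{T,\nu_0}_{x,\xi} \,d\xi, \qquad
m^{T,\nu_0}_{x,\xi}(k,\mu) \defeq q(r,v) \, e^{ir\rho^{-2}\Phi(Tx,\xi,\nu)},
\end{equation}
where
\[
q(r,v) \defeq \psi(r) \, \eta(v) \, \beta_T(|\nu|) \, \widehat{f^2}(r\nu/\lambda) \, \Den(\nu) \, \gamma(r,\xi).
\]
The amplitude $q$ is supported in $E \defeq \supp\psi \times [-1,1]^{d_2}$. By \eqref{eq:cube} and Lemma \ref{lem:bounds},
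\begin{equation}\label{eq:q}
\|q\|_{C^{n}} \lesssim_{n,N} (1+|\xi|)^{-2N} \qquad\text{for all } n,N \in \NN.
\end{equation}

\smallskip
\emph{Step 2: estimate of one piece.}
Fix $T$, $\nu_0$, $x$ and $\xi$, and define $z \in \RR^{d_1}$ by
\begin{equation}\label{eq:z}
Tx = P(\nu_0)\xi + \rho z .
\end{equation}
Let $\ell$ be the first-order Taylor polynomial of $\Re\Phi(Tx,\xi,\cdot)$ at $\nu_0$, and put
\[
h(v) \defeq \rho^{-2} \bigl( \Phi(Tx,\xi,\nu_0+\rho v) - \ell(\nu_0+\rho v) \bigr), \qquad v \in [-1,1]^{d_2}.
\]
Then $m^{T,\nu_0}_{x,\xi} = e^{ik\,\ell(\mu/k)/T} \, q \, e^{irh}$. With $n \defeq d_2+2$, Lemma \ref{lem:sector} gives
\begin{equation}\label{eq:piece0}
\|m^{T,\nu_0}_{x,\xi}\|_{\FL} \lesssim \|q \, e^{irh}\|_{C^{n}} .
\end{equation}

We claim that $\Im h \geq 0$ and
\begin{equation}\label{eq:h}
|\partial_v^\alpha h| \lesssim_\alpha (|z|+|\xi|)^2 \quad (\alpha \in \NN^{d_2}), \qquad |z| \lesssim |\xi| + (\Im h)^{1/2}.
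\end{equation}
For $\Re h$, the derivative bounds follow from \eqref{eq:Phibounds} and $|Tx| \lesssim |z|+|\xi|$: use Taylor's theorem if $|\alpha| \leq 1$, and the chain rule with $\rho \lesssim 1$ if $|\alpha| \geq 2$. For the imaginary part, \eqref{eq:ImPhi} and \eqref{eq:z} give
\[
\Im h(v) = \tfrac12 \bigl| Z^{-1} (z - D(v)\xi) \bigr|^2, \qquad D(v) \defeq \frac{P(\nu_0+\rho v) - P(\nu_0)}{\rho}.
\]
By Lemma \ref{lem:bounds}, the matrices $D$, $Z$ and $Z^{-1}$ are bounded, as are their $v$-derivatives of each order. This proves the rest of the claim.

By the second part of \eqref{eq:h}, $1+|z| \lesssim (1+|\xi|)(1+\Im h)^{1/2}$. Hence, on $E$,
\[
|e^{irh}| = e^{-r\Im h} \lesssim_N (1+|\xi|)^N (1+|z|)^{-N}.
\]
By the first part, each derivative of $e^{irh}$ in $(r,v)$ costs at most a factor $(1+|z|)^2(1+|\xi|)^2$. Taking $N = 2n+d_1+1$ here and in \eqref{eq:q}, we deduce from \eqref{eq:piece0} that
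\begin{equation}\label{eq:piece}
\|m^{T,\nu_0}_{x,\xi}\|_{\FL} \lesssim (1+|z|)^{-d_1-1} (1+|\xi|)^{-d_1-1}.
\end{equation}

\smallskip
\emph{Step 3: summation.}
For fixed $\xi$, \eqref{eq:z} gives $dx = (\lambda T)^{-d_1/2} \,dz$. So the integral of \eqref{eq:piece} in $(x,\xi)$ is $\lesssim (\lambda T)^{-d_1/2}$. By \eqref{eq:decomposition} and the count of the points $\nu_0$,
\[
\int_{\RR^{d_1}} \|m_x\|_{\FL} \,dx \lesssim \lambda^{d_1} \sum_T (\lambda T)^{(d_2-d_1)/2} = \lambda^{d/2} \sum_T T^{-(d_1-d_2)/2}.
\]
The last series converges by \eqref{eq:dim}.
\end{proof}

\section{Proof of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $f$ as in Proposition \ref{prp:key} with $\int_G f = 1$. Proposition \ref{prp:reduction} then gives \eqref{eq:L1wave}. What remains is the usual deduction from this bound, which does not involve the M\'etivier condition. The case $t=0$ is trivial, so by dilation invariance we may assume that $t = \pm1$.

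\ref{en:loc}. The $L^\infty$-operator norm of $e^{\pm i\sqrt{\opL}} \chi(\sqrt{\opL}/\lambda)$ is at most the $L^1$-norm of its kernel, which is the left-hand side of \eqref{eq:L1wave}. Its $L^2$-operator norm is at most $\|\chi\|_\infty$. The Riesz--Thorin theorem gives \eqref{eq:wave} with $s = s_p$, hence with any $s \geq s_p$. Together with \eqref{eq:lower}, this determines $\Wthr(\opL)$.

\ref{en:symb}. Take $\chi \in C^\infty_c(\Rpos)$ equal to $1$ on $[1/2,2]$. Split each of the three multipliers by the partition $\sum_T \beta_T = 1$, and express sines and cosines through exponentials in the terms with $T \geq 2$. For $\zeta \geq 0$, the multiplier becomes
\[
F_1(\zeta) + \sum_{T \geq 2} \sum_{\pm} T^{-s} F_{T,\pm}(\zeta/T) \, e^{\pm i\zeta} \chi(\zeta/T),
\]
where, by the symbol estimates for $a$ and $b$, the functions $F_1$ and $F_{T,\pm}$ lie in a fixed bounded subset of $C^\infty_c(\RR)$. By Lemma \ref{lem:calculus} and part \ref{en:loc}, the corresponding operator has norm $\lesssim \sum_T T^{s_p-s} < \infty$ on $L^p(G)$.

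\ref{en:cauchy}. We have
\[
U(t) = \cos(t\sqrt{\opL}) \, U_0 + \frac{\sin(t\sqrt{\opL})}{t\sqrt{\opL}} \, tU_1 .
\]
The claim is thus the case $a(\zeta) = (1+\zeta^2)^{-s/2}$, $b(\zeta) = (1+\zeta^2)^{(1-s)/2}$ of part \ref{en:symb}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:product}]
By Proposition \ref{prp:key}, each factor satisfies the hypothesis of Proposition \ref{prp:reduction}. In view of the preceding proof, it suffices to show that this hypothesis passes from two groups $G'$ and $G''$ to $G = G' \times G''$. We mark objects on the factors by primes.

Let $f \defeq f' \otimes f''$, so that $\int_G f = 1$. Given $\psi \in C^\infty_c(\Rpos)$, choose $\tilde\psi \in C^\infty_c(\Rpos)$ with $\psi\tilde\psi = \psi$. Since $\opL = \opL' + \opL''$,
\[
\psi(k/\lambda) \, e^{-i\opL/(2k)} f_\lambda = \bigl[ \psi(k/\lambda) \, e^{-i\opL'/(2k)} f'_\lambda \bigr] \otimes \bigl[ \tilde\psi(k/\lambda) \, e^{-i\opL''/(2k)} f''_\lambda \bigr].
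\]
The Fourier transform in $k$ turns this product into $(2\pi)^{-1}$ times a convolution in $\tau$. By Fubini's theorem, the left-hand side of \eqref{eq:key} for $G$ is therefore at most the product of the corresponding quantities for $G'$ and $G''$. This product is $\lesssim \lambda^{d'/2} \lambda^{d''/2} = \lambda^{d/2}$.
\end{proof}

\end{document}
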